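\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Irregular points and shadowing: a short proof]
{On the entropy of the irregular set under shadowing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of a theorem of Dong, Oprocha and Tian: for a
continuous map of a compact metric space with the shadowing property, the
irregular set is empty if the entropy is zero and has full entropy otherwise.

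The proof uses no invariant measures. Birkhoff averages are forced to diverge by
making an orbit visit disjoint closed sets with upper frequencies whose sum is
greater than one.
\end{abstract}

\maketitle

\section{Introduction}
Let $(X,d)$ be a compact metric space and let $f\colon X\to X$ be continuous.
The \textit{Birkhoff averages} of a function $\varphi\in C(X,\R)$ are
$$A_N\varphi(x)=\frac1N\sum_{i=0}^{N-1}\varphi(f^i(x)).$$
A point $x$ is \textit{irregular} if the sequence $A_N\varphi(x)$ diverges for
at least one such $\varphi$. We write $I(f)$ for the set of irregular points.

Every invariant measure vanishes on $I(f)$, and yet this set often has as much
entropy as the whole space. Pesin and Pitskel' \cite{PP} discovered this for the
full shift on two symbols. Barreira and Schmeling \cite{BS} treated subshifts of
finite type and conformal hyperbolic systems, Chen \emph{et al} \cite{CKS} maps
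with specification, and Thompson \cite{Thompson} maps with almost specification.
Dong, Oprocha and Tian settled the case of shadowing, where no transitivity is
available. Our purpose is to give a new proof of their main result
\cite[Theorem~1.5]{DOT}, which is the following.

\begin{thm}\label{main}
Let $(X,f)$ have the shadowing property.
\begin{enumerate}
\item\label{main:1} If $0<\htop(f)\leq\infty$, then $I(f)\neq\emptyset$ and
$\htop(f,I(f))=\htop(f)$.
\item\label{main:2} If $\htop(f)=0$, then $I(f)=\emptyset$.
\end{enumerate}
\end{thm}

In \cite{DOT}, the variational principle and Katok's entropy formula give a
subsystem of an iterate $f^n$ which factors onto a full shift. A proximal
subshift and a quotient construction then give two ergodic measures with nested
supports, and a second application of shadowing produces orbits which oscillate
between combinations of these measures. Part \eqref{main:2} rests on results
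about sensitive points and equicontinuous minimal systems. The later estimate of
Fory\'s-Krawiec \emph{et al} \cite{FKOT} for a fixed $\varphi$ also works with two
ergodic measures and Katok's formula.

It is tempting to stop once the full shift is found and to pull back its
irregular points. However, this only gives points irregular for $f^n$, and the
next example shows that these need not be irregular for $f$.

\begin{ex}\label{ex:power}
Let $\sigma$ be the shift on two symbols and put
$$x=(01)^{1!}(10)^{2!}(01)^{3!}(10)^{4!}\cdots.$$
The junctions between the blocks have density zero, so the averages of every
continuous $\varphi$ along the $\sigma$-orbit of $x$ tend to
$\frac12\varphi((01)^\infty)+\frac12\varphi((10)^\infty)$. The even coordinates
of $x$ read $0^{1!}1^{2!}0^{3!}\cdots$, and their averages diverge. Hence
$x\in I(\sigma^2)\setminus I(\sigma)$.
\end{ex}

The obstacle disappears if the subsystem and its first $n-1$ images are pairwise
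disjoint. In their study of Bohr chaoticity, Hou, Lin and Tian \cite{HLT}
recently built such subsystems with almost full entropy, by means of markers and
Furstenberg's multiple recurrence theorem.

We get around the obstacle by counting. The $m$ symbols of the shift correspond to
$m$ disjoint closed subsets of $X$. By prescribing a proportion at most $2/q$ of
the symbols in an itinerary, we can make the $f$-orbit visit \emph{each} of these
sets with upper frequency at least $1/((q+1)n)$. Passing to higher iterates makes
$m$ grow exponentially and $n$ only linearly, so the sum of the upper frequencies
can be made greater than one. This is impossible for a point with convergent
averages. The observation, Lemma~\ref{lem:irregular} below, replaces the two
measures, the proximal subshift and the second application of shadowing. A direct
count of returning orbit segments (Lemma~\ref{lem:returns}) replaces the
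variational principle and Katok's formula, and part \eqref{main:2} follows from
comparing two periodic pseudo-orbits. The only result of dynamics that we quote
is that Bowen's entropy of the whole space is the usual topological entropy.

Several ingredients are known. Concatenating closed pseudo-orbits to obtain a
full shift (Lemma~\ref{lem:loops}) is standard, as is the resulting rigidity at
zero entropy; see \cite{MO,Kawaguchi} and \cite[Lemma~3.4]{DOT}. Ara\'ujo and
Pinheiro \cite{AP} describe irregular points by the excess mass of their upper
visiting frequencies. Our entropy estimate is the usual mass distribution
argument (cf.\ \cite{TV}), and symbols are prescribed on a set of small density
also in \cite[Lemma~3.3]{DOT}. Lemma~\ref{lem:returns} uses the last-exit
decomposition familiar from Markov chains, and is related to the description of
entropy by periodic pseudo-orbits due to Barge and Swanson \cite{BaSw}.

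\section{Preliminaries}
\subsection{Notions and notations}
A \textit{dynamical system} $(X,f)$ always means a continuous self-map of a
nonempty compact metric space; it need not be injective or surjective. We put
$\N_0=\{0,1,2,\ldots\}$ and, for $n\geq1$,
$$d_n(x,y)=\max_{0\leq i<n}d(f^i(x),f^i(y)),\qquad
B_n(x,\rho)=\{y\in X: d_n(x,y)<\rho\}.$$

\subsection{Shadowing property}
A finite or infinite sequence $y_0,y_1,\ldots$ in $X$ is a
\textit{$\delta$-pseudo-orbit} if $d(f(y_i),y_{i+1})<\delta$ for all consecutive
terms. It is \textit{$\eps$-shadowed} by $x$ if $d(f^i(x),y_i)<\eps$ for all $i$.
The \textit{shadowing property} requires that to each $\eps>0$ there corresponds
a $\delta>0$ for which all infinite $\delta$-pseudo-orbits are $\eps$-shadowed.

Let $U\subset X$ and $\diam U<\delta$. A \textit{$\delta$-loop at $U$} of length
$n\geq 1$ is a $\delta$-pseudo-orbit $(y_0,\ldots,y_{n-1})$ with $y_0\in U$ and
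$f(y_{n-1})\in U$. A finite concatenation of $\delta$-loops at $U$ is again a
$\delta$-loop at $U$, and an infinite one is a $\delta$-pseudo-orbit. The
\textit{distance} between loops $(y_i)$ and $(y_i')$ of equal length is
$\max_i d(y_i,y_i')$.

\subsection{Topological entropy}
A set is \textit{$(n,\eps)$-separated} if $d_n(x,y)>\eps$ for any two of its
points $x\neq y$. Let $s_n(Z,\eps)$ be the largest cardinality of such a subset
of $Z$. Then
$$\htop(f)=\lim_{\eps\to0^+}\limsup_{N\to\infty}\frac1N\log s_N(X,\eps).$$
For $E\subset X$, $t\geq0$ and $\rho>0$ put
$$C(E;t,\rho)=\lim_{N\to\infty}\inf\sum_l e^{-tu_l},$$
where the infimum runs over finite or countable covers of $E$ by balls
$B_{u_l}(z_l,\rho)$ with all $u_l\geq N$. The \textit{Bowen entropy} of $E$ is
$$\htop(f,E)=\lim_{\rho\to0^+}\inf\{t\geq0: C(E;t,\rho)=0\}.$$
Since $C(E;t,\rho)$ is non-increasing in $t$ and in $\rho$, the inequality
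$C(E;t,\rho)>0$ for a single $\rho$ implies $\htop(f,E)\geq t$. Bowen entropy is
monotone in $E$, and $\htop(f,X)=\htop(f)$ (see \cite{Bowen,Pesin}). Therefore
\begin{equation}\label{eq:upper}
\htop(f,I(f))\leq\htop(f).
\end{equation}

\subsection{Symbolic dynamics}
Let $\Sigma_m^+=\{0,\ldots,m-1\}^{\N_0}$. A \textit{cylinder of length $N$} is
the set of all sequences with given coordinates $0,\ldots,N-1$. We use the word
horseshoe in the following weak sense (often called a semi-horseshoe).

\begin{defn}
Let $m\geq2$ and $n\geq1$. Pairwise disjoint closed sets
$K_0,\ldots,K_{m-1}\subset X$ form an \emph{$(m,n)$-horseshoe} if for each
$a\in\Sigma_m^+$ there is a point $x_a\in X$ such that
\begin{equation}\label{eq:itinerary}
f^{in}(x_a)\in K_{a_i}\quad\text{for all } i\in\N_0.
\end{equation}
\end{defn}

In this situation, for every $k\geq1$ the sets
$\bigcap_{i=0}^{k-1}f^{-in}(K_{w_i})$, indexed by the words
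$w\in\{0,\ldots,m-1\}^k$, form an $(m^k,kn)$-horseshoe.

\section{Some auxiliary lemmas}
The first lemma is the heart of the proof. Neither it nor the second one assumes
shadowing.

\begin{lem}\label{lem:irregular}
If a dynamical system $(X,f)$ has an $(m,n)$-horseshoe, then $I(f)\neq\emptyset$
and $\htop(f,I(f))\geq\frac1n\log m$.
\end{lem}
\begin{proof}
Fix an integer $q\geq3$. Replacing $(m,n)$ by $(m^k,kn)$ does not change
$\frac1n\log m$, so we may assume that
\begin{equation}\label{eq:many}
m>(q+1)n.
\end{equation}
Take $\rho>0$ with $\dist(K_i,K_j)\geq2\rho$ for $i\neq j$. The intervals
$$J_k=\{i\in\N_0: q2^k\leq i<(q+1)2^k\},\qquad k\in\N_0,$$
are pairwise disjoint and $|J_k|=2^k$. Put
$$G=\{a\in\Sigma_m^+: a_i=k\bmod m\ \text{ for all } k\in\N_0,\ i\in J_k\},$$
and for each $a\in G$ choose a point $x_a$ satisfying \eqref{eq:itinerary}.

\textbf{Step 1:} \textit{$x_a\in I(f)$ for every $a\in G$.}
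The continuous functions
$$\varphi_j(x)=\max\{0,\,1-\dist(x,K_j)/\rho\},\qquad 0\leq j<m,$$
satisfy $\sum_j\varphi_j\leq1$, because at each point at most one of them is
nonzero. Let $k\equiv j\pmod m$ and $N=(q+1)2^kn$. The $2^k$ times $in$ with
$i\in J_k$ are smaller than $N$, and at each of them the orbit of $x_a$ is in
$K_j$, where $\varphi_j=1$. Hence
$$\limsup_{N\to\infty}A_N\varphi_j(x_a)\geq\frac1{(q+1)n}
\quad\text{for every } j.$$
By \eqref{eq:many} the sum of these $m$ upper limits is greater than $1$. If all
of them were limits, their sum would be at most $1$. So $x_a\in I(f)$.

\textbf{Step 2:} \textit{The entropy estimate.}
Put $t=(1-\frac2q)\frac1n\log m$. Let $P$ be the product probability measure on
$\Sigma_m^+$ for which $P(G)=1$ and the coordinates outside $\bigcup_kJ_k$ are
uniformly distributed. The number of indices $i<N$ in $\bigcup_kJ_k$ is at most
$\sum_{k:\,q2^k<N}2^k\leq 2N/q$. So every cylinder of length $N$ has measure at
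most $m^{-(1-2/q)N}=e^{-tnN}$.

Suppose that $a,b\in G$ and $x_a,x_b\in B_u(z,\rho)$. Whenever $in<u$ we have
$d(f^{in}(x_a),f^{in}(x_b))<2\rho$, and hence $a_i=b_i$. Thus the set
$\{a\in G: x_a\in B_u(z,\rho)\}$ lies in one cylinder of length
$\lceil u/n\rceil$, whose measure is at most $e^{-tu}$. If countably many balls
$B_{u_l}(z_l,\rho)$ cover $I(f)$, then by Step~1 the corresponding cylinders
cover $G$, and so
$$\sum_le^{-tu_l}\geq P(G)=1.$$
This gives $C(I(f);t,\rho)\geq1$ and $\htop(f,I(f))\geq t$. It remains to let
$q\to\infty$.
\end{proof}

Next we show that entropy is detected by orbit segments which end near their
starting point.

\begin{lem}\label{lem:returns}
Let $(X,f)$ be a dynamical system, let $t,\eps>0$, and let $\U$ be a finite cover
of $X$ by sets of diameter at most $\eps$. If
$$\limsup_{N\to\infty}\frac1N\log s_N(X,4\eps)>t,$$
then $s_n(U\cap f^{-n}(U),2\eps)>e^{tn}$ for some $U\in\U$ and $n\geq1$.
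\end{lem}
\begin{proof}
Assume that there are no such $U$ and $n$, and write $R(U,n)=U\cap f^{-n}(U)$.
For $n\geq1$, this set is covered by the closed $d_n$-balls of radius $2\eps$
around the points of a maximal $(n,2\eps)$-separated subset. So $R(U,n)$ is a
union of at most $e^{tn}$ subsets, called \textit{pieces}, of $d_n$-diameter at
most $4\eps$. As $f^n(R(U,n))\subset U$, the pieces also have $d_{n+1}$-diameter
at most $4\eps$. The bounds on the number and on the $d_{n+1}$-diameter of the
pieces hold for $n=0$ too, if we take $R(U,0)=U$ as the only piece.

We cut each orbit segment $x,f(x),\ldots,f^{N-1}(x)$ into blocks. Choose
$U_1\in\U$ containing $x$, and let $n_1$ be the \emph{last} time in $[0,N)$ with
$f^{n_1}(x)\in U_1$. Remove the block $x,\ldots,f^{n_1}(x)$ and repeat with the
rest of the segment, until nothing is left. A set once chosen is not visited by
the rest of the segment, so the procedure stops after $r\leq s:=|\U|$ rounds. The
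$l$-th block has $n_l+1$ terms and its first point lies in $R(U_l,n_l)$.

Record the list $(U_1,n_1),\ldots,(U_r,n_r)$ and, for each $l$, a piece of
$R(U_l,n_l)$ containing the first point of the $l$-th block. There are at most
$(sN+1)^s$ lists, and each allows at most $e^{t(n_1+\cdots+n_r)}\leq e^{tN}$
choices of pieces. Two points with the same record are at $d_N$-distance at most
$4\eps$. Hence
$$s_N(X,4\eps)\leq(sN+1)^se^{tN}\quad\text{for all } N\geq1,$$
which contradicts the hypothesis.
\end{proof}

Shadowing enters only through the following standard observation.

\begin{lem}\label{lem:loops}
Suppose that every infinite $\delta$-pseudo-orbit is $\eps$-shadowed and that
$\diam U<\delta$. If there are $m\geq2$ $\delta$-loops at $U$, all of length $n$
and with pairwise distances greater than $2\eps$, then $(X,f)$ has an
$(m,n)$-horseshoe.
\end{lem}
\begin{proof}
Denote the loops by $\gamma_j=(y^j_0,\ldots,y^j_{n-1})$, $0\leq j<m$. The sets
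$$K_j=\{x\in X: d(f^i(x),y^j_i)\leq\eps\text{ for }0\leq i<n\}$$
are closed, and pairwise disjoint by the triangle inequality. For
$a\in\Sigma_m^+$, any point $x_a$ which $\eps$-shadows the $\delta$-pseudo-orbit
$\gamma_{a_0}\gamma_{a_1}\cdots$ satisfies \eqref{eq:itinerary}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
\textbf{The case of $\htop(f)>0$.}
Fix a real number $t$ with $0<t<\htop(f)$, and then $\eps>0$ with
$\limsup_N\frac1N\log s_N(X,4\eps)>t$. Let $\delta\in(0,\eps]$ correspond to
$\eps$ in the shadowing property, and let $\U$ be a finite cover of $X$ by sets
of diameter less than $\delta$.

By Lemma~\ref{lem:returns}, for some $U\in\U$ and $n\geq1$ the set
$U\cap f^{-n}(U)$ has an $(n,2\eps)$-separated subset of cardinality
$m>e^{tn}>1$. The segments $(x,f(x),\ldots,f^{n-1}(x))$ starting at its points are
$\delta$-loops at $U$ with pairwise distances greater than $2\eps$.
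Lemmas~\ref{lem:loops} and~\ref{lem:irregular} give $I(f)\neq\emptyset$ and
$$\htop(f,I(f))\geq\frac1n\log m>t.$$
Since $t<\htop(f)$ was arbitrary, this and \eqref{eq:upper} prove part
\eqref{main:1}, for finite and infinite entropy alike.

\textbf{The case of $\htop(f)=0$.}
By Lemma~\ref{lem:irregular} and \eqref{eq:upper}, the system has no horseshoe.
Fix $x\in X$, $\varphi\in C(X,\R)$ and $\eta>0$. Choose $\eps>0$ so that
$d(z,z')\leq2\eps$ implies $|\varphi(z)-\varphi(z')|\leq\eta$, and let $\delta$
correspond to $\eps$ in the shadowing property. By compactness, the orbit of $x$
visits some set $U$ with $\diam U<\delta$ at infinitely many times. Fix a point
$y\in U$ of this orbit and an integer $p\geq1$ with $f^p(y)\in U$.

Let $r\geq1$ be any time with $f^r(y)\in U$. Repeating $(y,\ldots,f^{r-1}(y))$
$p$ times, and repeating $(y,\ldots,f^{p-1}(y))$ $r$ times, we get two
$\delta$-loops at $U$ of length $pr$. As there is no horseshoe,
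Lemma~\ref{lem:loops} shows that their distance is at most $2\eps$. Comparing
their first $r$ terms, we obtain
$$d\bigl(f^i(y),f^{\,i\bmod p}(y)\bigr)\leq2\eps\quad\text{for } 0\leq i<r.$$
Since $r$ can be arbitrarily large, this holds for all $i\in\N_0$. So the sequence
$\varphi(f^i(y))$ stays within $\eta$ of a periodic sequence, whose averages
converge. Adding finitely many initial terms does not affect the upper and lower
limits of averages, hence
$$\limsup_{N\to\infty}A_N\varphi(x)-\liminf_{N\to\infty}A_N\varphi(x)\leq2\eta.$$
As $\eta$, $\varphi$ and $x$ were arbitrary, $I(f)=\emptyset$. This proves part
\eqref{main:2}.
\end{proof}

\begin{rem}
The closest earlier statement to Lemma~\ref{lem:irregular} that we know is due to
Barrientos \emph{et al} \cite[Proposition~2.1]{BNRR}. It bounds $\htop(f,I(f))$
from below by the entropy of compact sets on which an iterate of $f$ has the
specification property. The proof in the arXiv version goes through the inclusion
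$I(f^n)\subset I(f)$, which fails in general by Example~\ref{ex:power}.
Lemma~\ref{lem:irregular} needs neither this inclusion nor specification, and it
puts no condition on the set of points sharing an itinerary.
\end{rem}

\end{document}
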